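\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\h}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\Net}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Convergence\\ to the Brownian Net with Killing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Newman, Ravishankar and Schertzer proved that coalescing random
walks with weak branching and killing converge to a Brownian net whose paths are
stopped at Poisson marks. We give a short proof of their theorem. From the theory
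of the Brownian net it uses only the Sun--Swart convergence theorem for walks
without killing. The idea is to trade the killing points for finitely many short
horizontal slits, independent of the paths. Killing at slits is a continuous
operation, and a first moment estimate shows that the trade is harmless, both on
the lattice and in the limit.

\tableofcontents

\section{Introduction}\label{intro}

{\bf The model.} Let $\Z^2_{even}=\{(x,t)\in\Z^2: x+t \mbox{ is even}\}$, and let
$b,k\ge0$ with $b+k\le1$. A site $(x,t)$ may send arrows to $(x-1,t+1)$ and
$(x+1,t+1)$. Independently of all other sites, it sends
\begin{itemize}
\item both arrows, with probability $b$;
\item neither, with probability $k$ (the site is then a \emph{killing point});
\item only the left one or only the right one, with probability $(1-b-k)/2$ each.
\end{itemize}
A path starts at any site and follows arrows, with linear interpolation. It stops
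when it is at a killing point, and otherwise runs forever. The set $\cU^{b,k}$ of
all such paths is the system of branching-coalescing-killing random walks (BCK) of
\cite{MNR13,NRS15}.

\bigskip

{\bf Motivations.} The BCK describes the genealogy of one-dimensional voter model
perturbations, such as the stochastic Potts model at low temperature. Its scaling
limit, found by Newman, Ravishankar and Schertzer \cite{NRS15}, underlies the
continuum theory of these models \cite{NRS17}. Earlier, Fontes, Isopi, Newman and
Ravishankar \cite{FINR04} had treated the case $b=k=0$, which leads to the Brownian
web, and Sun and Swart \cite{SS08} the case $k=0$, which leads to the Brownian net.
Poisson marks on the web were introduced in \cite{FINR06}.

Killing is hard to add because hitting a point is an unstable event: a walk may miss
a killing point by a few lattice spacings while its limit goes through it. In
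\cite{NRS15} this is ruled out in several stages. The intensity of the killing points
is shown to converge, using the exact density of the net and the classification of
its special points. The first killing point is shown to be isolated, by comparison
with a stationary system that branches faster. A renewal argument then reaches the
later killing points. The subsequent accounts \cite{SSS17,NRS17} quote this result,
and we know of no other proof. Our aim is a proof that needs none of these stages.

\bigskip

{\bf Scaling of the parameters.} We rescale by
$S_\beta(x,t)=(e^{-\beta}x,e^{-2\beta}t)$ and take parameters $b_\beta,k_\beta$
such that
\begin{equation}\label{scaling}
e^{\beta}b_\beta\to b,\qquad e^{2\beta}k_\beta\to k\qquad\mbox{as }\beta\uparrow\infty .
\end{equation}
From now on $b,k\in[0,\infty)$ denote these limits.

\bigskip

{\bf Main results.} Convergence takes place in the space $(\h,d_\h)$ of compact sets
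of paths used in \cite{NRS15} and recalled in Section~\ref{space}. Let $\cU_\beta$
be the closure of $S_\beta(\cU^{b_\beta,k_\beta})$. Let $\D$ be the deterministic
set of \emph{degenerate} paths, that is, those reduced to one point and those
identically equal to $+\infty$ or to $-\infty$. The Brownian net with killing
$\Net^{b,k}$ is constructed in Definition~\ref{def}.

\begin{teo}\label{main}
Let $b,k\ge0$ and assume \eqref{scaling}.
\begin{enumerate}
\item $\cU_\beta\cup\D\to\Net^{b,k}$ in law.
\item If $k>0$, or more generally if $e^{3\beta}k_\beta\to\infty$, then
$\cU_\beta\to\Net^{b,k}$ in law.
\end{enumerate}
\end{teo}

\begin{rmk}
This is Theorem~1.1 of \cite{NRS15}, with the role of degenerate paths made
explicit. When $k=0$, a convention about them, such as the one in item~1, cannot be
avoided. Indeed, for $k_\beta=e^{-5\beta/2}$ the limit of $\cU_\beta$ contains all
one-point paths, by item~2, whereas for $k_\beta=0$ every path of $\cU_\beta$ ends
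at time $+\infty$. If $k_\beta$ alternates between these two values, then
\eqref{scaling} holds with $k=0$ but $\cU_\beta$ has no limit.
\end{rmk}

Here is the idea of the proof. Cut space into small cells. Give each cell a clock of
rate $k$, and when it rings, kill every path that is in the cell. Paths are now
killed at horizontal \emph{slits}, and passing through the interior of a slit is a
stable event. So the model with slits converges as soon as the model without killing
does. On the other hand, call a point \emph{old} if it lies on a path that started a
fixed time earlier. Only old points matter, since removing a short initial piece
barely changes a path. If a cell contains at most one old point, then killing that
point and killing the cell have the same effect on old points. It therefore suffices
to show that cells with two old points are rare.

Several ingredients are borrowed. The limit object is that of \cite{NRS15}, and
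truncation by age is used in \cite{FINR06,NRS15}. The recursion \eqref{rec} is the
classical empty interval equation \cite{BBD90}; it also describes the width of a
discrete wedge \cite{SS08}, and is used in that form in \cite{NRS15}. The arguments
of Lemma~\ref{regular} and of the last paragraph of Step~4 are adapted from
\cite[Section~4.5]{NRS15}. Passing to the limit through an approximating model is
standard \cite[Theorem~3.2]{B99}. What we add is the coupling with slits, together
with the observation that a first moment bound controls it.

\bigskip

{\bf Outline.} Section~\ref{construction} sets up the path space, proves the bound
on old points and defines $\Net^{b,k}$. Section~\ref{invariance} proves
Theorem~\ref{main}.

\section{Construction of the Brownian Net with Killing}\label{construction}

\subsection{The Space $(\h,d_\h)$}\label{space}

A path consists of a starting time and an ending time,
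$-\infty\le\sigma_\pi\le e_\pi\le\infty$, and a continuous function
$\pi:\R\to[-\infty,\infty]$ that is constant before $\sigma_\pi$ and after $e_\pi$.
The space $\Pi$ of paths carries the metric
\[
d(\pi,\pi')=|\tanh\sigma_\pi-\tanh\sigma_{\pi'}|\vee|\tanh e_\pi-\tanh e_{\pi'}|
\vee\sup_{t\in\R}\frac{|\tanh\pi(t)-\tanh\pi'(t)|}{1+|t|}.
\]
Thus paths converge when their two times converge and their functions converge
locally uniformly in $[-\infty,\infty]$. The set $\D$ of paths with
$\sigma_\pi=e_\pi$ or $\pi\equiv\pm\infty$ is compact. We let $\h$ be the Polish
space of nonempty compact subsets of $\Pi$, with the Hausdorff metric $d_\h$.

Nets without killing live in the path space $\Pi_0$ of \cite{SS08}. It consists of
the paths with $e_\pi=\infty$, with the same notion of convergence, except that the
paths with $\sigma_\pi=+\infty$ are identified to one point. Let $\h_0$ be the
corresponding space of compact sets. Recall that if $A_n\to A$ in $\h_0$, then every
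sequence $\pi_n\in A_n$ has a subsequence converging to a path of $A$, and every path
of $A$ is the limit of a sequence $\pi_n\in A_n$.

We write $\pi[s,e]$ for the piece of $\pi$ between times $s$ and $e$, that is, the
path $t\mapsto\pi((t\vee s)\wedge e)$ with starting time $s$ and ending time $e$.
Suppose that $\pi_n\to\pi$ in $\Pi_0$, that $\sigma_{\pi_n}\le s_n\le e_n$ with
$s_n\in\R$, and that $s_n\to s$ and $e_n\to e$ in $[-\infty,\infty]$. Then
\begin{equation}\label{cut}
\pi_n[s_n,e_n]\to\pi[s,e]\ \mbox{ if } s<e,\qquad
d(\pi_n[s_n,e_n],\D)\to0\ \mbox{ if } s=e .
\end{equation}
This follows from locally uniform convergence, except when $s=e=\pm\infty$. In that
case it holds because $\pi_n[s_n,e_n]$ is eventually constant on each bounded time
interval.

Given $A\in\h_0$ and any $M\subset\R^2$, we define the set $A$ \emph{killed at} $M$ by
\begin{align*}
\tau(\pi,s,M)&=\inf\{t>s:(\pi(t),t)\in M\},\qquad \inf\emptyset=\infty,\\
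K(A,M)&=\D\cup\overline{\{\pi[s,\tau(\pi,s,M)]:\ \pi\in A,\ s\in\R,\ s\ge\sigma_\pi\}} .
\end{align*}
By \eqref{cut} and the compactness of $A$ and $\D$, the set $K(A,M)$ is compact.

\subsection{The Standard Brownian Net}

By the \emph{discrete net} with branching probability $p$ we mean the closure of
$\cU^{p,0}$ in $\Pi_0$. The closure adds the paths along arrows that start at time
$-\infty$, and some degenerate paths. The following is the only result on nets used
in our proof.

\begin{teo}[Sun and Swart {\cite[Theorem~1.1]{SS08}}]\label{SS}
For each $b\ge0$ there is an $\h_0$-valued random variable $\Net^b$, the Brownian
net, with the following property. If $\eps_n\to0$ and $p_n/\eps_n\to b$, then the
discrete net with branching probability $p_n$, rescaled by
$(x,t)\mapsto(\eps_nx,\eps_n^2t)$, converges in law to $\Net^b$.
\end{teo}

For the rest of the paper we fix an arbitrary sequence $\beta_n\uparrow\infty$ and put
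\[
\eps_n=e^{-\beta_n},\qquad k_n=k_{\beta_n},\qquad p_n=b_{\beta_n}/(1-k_n).
\]
Dropping finitely many terms, we assume $\eps_n<1$ and $k_n<1$. Note that
$p_n/\eps_n\to b$. Let $A_n$ be the rescaled discrete net with branching probability
$p_n$, and let $A_\infty=\Net^b$. By Theorem~\ref{SS} and the Skorohod representation
theorem, we may assume that
\begin{equation}\label{as}
A_n\to A_\infty\quad\mbox{a.s.}
\end{equation}
Let $\T_n=\eps_n^2\Z$ be the set of lattice times, and let $\T_\infty=\R$.

Call a set $A\in\h_0$ \emph{regular} if each of its paths with $\sigma_\pi<\infty$ is
either real valued or identically $\pm\infty$.

\begin{lem}\label{regular}
$A_\infty$ is a.s.\ regular.
\end{lem}

\begin{proof}
Fix $T>0$. An \emph{$R$-crossing} is a path that takes a value below $R$ and a value
above $3R$, in either order, during $(\sigma_\pi\vee(-T),T)$. In $A_n$, consider the
left-most and the right-most path from a site just before time $-T$ and nearest to
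position $2R$. No path of $A_n$ crosses the first from right to left, or the second
from left to right. So $A_n$ has no $R$-crossing if both stay in $(R,3R)$ until time
$T$. These two walks converge to Brownian motions with drifts $-b$ and $b$. By
\eqref{as} and Fatou's lemma,
\[
\P(A_\infty\mbox{ has an $R$-crossing})\le
\liminf_n\P(A_n\mbox{ has an $R$-crossing})\longrightarrow0\quad\mbox{as }R\to\infty .
\]
A path that takes both a finite value and the value $+\infty$ is, for some integer
$T$, an $R$-crossing for all large $R$. Hence there is a.s.\ no such path. The value
$-\infty$ is symmetric.
\end{proof}

\subsection{Branching-Coalescing Point Set}

The next lemma is the main estimate of the paper. In the unscaled discrete net, a
\emph{block} is a set of consecutive sites with the same time coordinate. Given a
block of $m$ sites, let $N_{m,t}$ be the number of its sites that can be reached by
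following $t$ successive arrows.

\begin{lem}\label{block}
Let $m,\ell\ge1$ be integers, and let the branching probability satisfy
$p\ell\le1/4$. Then
\[
\E N_{m,\ell^2}\le\frac{6m}{\ell},\qquad
\E(N_{m,\ell^2}-1)^+\le\frac{5m^2}{\ell^2}.
\]
\end{lem}

\begin{proof}
Put $u_t(m)=\P(N_{m,t}\ge1)$, with $u_t(0)=0$, and
$w(m)=\ell^{-2}\sum_{t=0}^{\ell^2-1}u_t(m)$. We have $\E N_{m,t}=mu_t(1)$ and
$\E(N_{m,t}-1)^+=mu_t(1)-u_t(m)$. Since $N_{m,t}$ is nonincreasing in $t$,
\begin{equation}\label{avg}
\E N_{m,\ell^2}\le mw(1),\qquad \E(N_{m,\ell^2}-1)^+\le mw(1)-w(m).
\end{equation}

Consider the $m+1$ sites just below a block of $m\ge1$ sites. The $m-1$ inner ones
always send an arrow into the block. The two outer ones do so independently, with
probability $(1+p)/2$ each. So the sites that send an arrow into the block form a
block, possibly empty, which is independent of all earlier arrows. With
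$q_\pm=(1\pm p)^2/4$, this gives
\begin{equation}\label{rec}
u_{t+1}(m)-u_t(m)=q_+\big(u_t(m+1)-u_t(m)\big)-q_-\big(u_t(m)-u_t(m-1)\big).
\end{equation}
Let $a_m=w(m+1)-w(m)$. A union bound gives $a_m\le a_0=w(1)$. When we average
\eqref{rec} over $0\le t<\ell^2$, the left side telescopes, and we get
$q_+a_m-q_-a_{m-1}\ge-\ell^{-2}$. As $q_+-q_-=p$ and $q_+\ge1/4$, it follows that
$a_{m-1}-a_m\le4(pa_0+\ell^{-2})$. Summing twice,
\begin{equation}\label{concave}
mw(1)-w(m)=\sum_{i=0}^{m-1}(a_0-a_i)\le2m^2(pa_0+\ell^{-2}).
\end{equation}
For $m=\ell$, using $w\le1$ and $p\ell\le1/4$, this yields
$\ell a_0\le3+\ell a_0/2$. Hence $a_0\le6/\ell$, and so
$pa_0\le\frac32\ell^{-2}$. Insert these bounds in \eqref{avg} and \eqref{concave}.
\end{proof}

For $n\le\infty$ and $s\le t$, define the branching-coalescing point set
\[
\xi^s_n(t)=\{\pi(t):\pi\in A_n,\ \sigma_\pi<s\}\cap\R .
\]

\begin{cor}\label{sparse}
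Let $h,\eta>0$ with $4b\sqrt\eta<1$. The following holds for all large $n$ and for
$n=\infty$. For every $t\in\T_n$ and every interval $I$ of length $h$, the number
$X=|\xi_n^{t-\eta}(t)\cap I|$ satisfies
\[
\E X\le 6h/\sqrt\eta,\qquad \E(X-1)^+\le5h^2/\eta .
\]
\end{cor}

\begin{proof}
Let $I'\supset I$ be an open interval of length $3h/2$. At a lattice time it contains
at most $m=\lfloor 3h/(4\eps_n)\rfloor+1$ sites. Let
$\ell=\lfloor\sqrt\eta/\eps_n\rfloor$. For large $n$ we have $p_n\ell\le1/4$ and
$m/\ell\le h/\sqrt\eta$, so Lemma~\ref{block} gives both bounds, even for $I'$. For
$n=\infty$, take $t_n\in\T_n$ with $t_n\to t$. Paths of $A_\infty$ that are at
distinct positions at time $t$ are limits of paths of $A_n$, which are eventually at
distinct positions at time $t_n$. Hence
$X\le\liminf_n|\xi_n^{t_n-\eta}(t_n)\cap I'|$, and Fatou's lemma applies.
\end{proof}

Letting $h\downarrow0$ and then $\eta\downarrow0$ in the first bound, we see that a
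deterministic point a.s.\ lies on no path of $A_\infty$ started before it:
\begin{equation}\label{polar}
\P\big(x\in\xi^t_\infty(t)\big)=0\qquad\mbox{for every }(x,t)\in\R^2 .
\end{equation}

\subsection{Marking the Net}

For $A\in\h_0$ and an integer $j\ge1$, the set of \emph{old points} at level $j$ is
\begin{equation}\label{old}
O_j(A)=\{(\pi(t),t)\in[-j,j)\times[-j,j]:\ \pi\in A,\ \sigma_\pi<t-1/j\}.
\end{equation}
The \emph{time length measure} of the Brownian net is
\[
\mathcal T(E)=\int_\R|\{x\in\xi^t_\infty(t):(x,t)\in E\}|\,dt,
\qquad E\subset\R^2\mbox{ Borel}.
\]
It is carried by $\bigcup_jO_j(A_\infty)$, and each $O_j(A_\infty)$ has finite
expected measure by Corollary~\ref{sparse}. So $\mathcal T$ is a.s.\ $\sigma$-finite.

\begin{defin}\label{def}
Given $A_\infty$, let $M_\infty$ be a Poisson point process with intensity
$k\mathcal T$. The Brownian net with killing is $\Net^{b,k}=K(A_\infty,M_\infty)$.
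\end{defin}

\begin{rmk}
This is the ``one net, one marking'' construction of \cite[Section~2.3]{NRS15}, taken
closed and with all degenerate paths included. There, $\mathcal T$ counts the points
of type $(p,p)$. At a deterministic time $t$ these are a.s.\ exactly the points of
$\xi^t_\infty(t)$ \cite[Theorems~1.7 and~1.12]{SSS09}, so the two measures agree by
Fubini's theorem. Allowing $s>\sigma_\pi$ in $K$ adds nothing, because
$\pi[s,\infty]\in A_\infty$ whenever $\pi\in A_\infty$, by \eqref{as}. This remark is
not used below.
\end{rmk}

For $n<\infty$, let $M_n$ contain each site of the rescaled lattice with probability
$k_n$, independently of the other sites and of the nets. Erase the arrows of $A_n$
that leave $M_n$. A site then has two arrows with probability
$(1-k_n)p_n=b_{\beta_n}$ and none with probability $k_n$. We realize $\cU_{\beta_n}$
with these arrows.

\section{Invariance Principle}\label{invariance}

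The proof of Theorem~\ref{main} has four steps. Step~1 couples the marks with slits.
Step~2 is a deterministic statement about the map $K$. Step~3 combines the two to
show that $K(A_n,M_n)$ converges, and Step~4 compares this set with $\cU_{\beta_n}$.

\subsection{Step 1 : From Killing Points to Slits}

Fix an integer $j>16b^2$, and divide $[-j,j)$ into $2j^6$ half-open \emph{cells} of
length $j^{-5}$. A \emph{slit} is a set $I\times\{t\}$, where $I$ is a cell and
$t\in\T_n\cap[-j,j]$. We select slits at random as follows.
\begin{itemize}
\item For $n<\infty$, each slit is selected independently with probability $k_n$.
\item For $n=\infty$, the slits over each cell are selected at the times of an
independent Poisson process of rate $k$.
\end{itemize}
The union of the finitely many selected slits is called an
\emph{$(n,j)$-slit system}.

\begin{prop}\label{coupling}
For all large $n$ (depending on $j$) and for $n=\infty$, there is an $(n,j)$-slit
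system $\Sigma_{n,j}$, independent of $A_n$, such that
\[
\P\big(M_n\cap O_j(A_n)\ne\Sigma_{n,j}\cap O_j(A_n)\big)\le60(k+1)j^{-2}.
\]
\end{prop}

\begin{proof}
Condition on $A_n$. The slit $I\times\{t\}$ contains
$X_{I,t}=|\xi_n^{t-1/j}(t)\cap I|$ points of $O_j(A_n)$. If $X_{I,t}=1$, select the
slit exactly when its unique old point belongs to $M_n$. If $X_{I,t}\neq1$, select it
exactly when it is selected in an auxiliary slit system, independent of everything
else.

Given $A_n$, the result $\Sigma_{n,j}$ has the law of an $(n,j)$-slit system. For
$n<\infty$, this is because distinct slits consult distinct sites. For $n=\infty$, the
map sending an old point to its slit carries $\mathcal T$, restricted to the old
points that are alone in their slit, to the measure $dt$ on $\{(I,t):X_{I,t}=1\}$;
now apply the mapping theorem for Poisson processes. Since the conditional law does
not depend on $A_n$, the system $\Sigma_{n,j}$ is independent of $A_n$.

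The sets $M_n$ and $\Sigma_{n,j}$ agree on $O_j(A_n)$ unless some slit with
$X_{I,t}\ge2$ is selected or contains an old point of $M_n$. Let $\lambda_n$ be $k_n$
times counting measure on $\T_n$, and let $\lambda_\infty$ be $k$ times Lebesgue
measure. By a first moment bound, the probability of disagreement is at most
\[
\sum_I\int_{[-j,j]}\E\big[(1+X_{I,t})1_{X_{I,t}\ge2}\big]\,\lambda_n(dt).
\]
We have $(1+X)1_{X\ge2}\le3(X-1)^+$. So the integrand is at most $15j^{-9}$, by
Corollary~\ref{sparse} with $h=j^{-5}$ and $\eta=1/j$. There are $2j^6$ cells, and
$\lambda_n([-j,j])\le2(k+1)j$ for large $n$ and for $n=\infty$. Multiplying these
three bounds proves the claim.
\end{proof}

\subsection{Step 2 : Stability of Killing}

Part (a) below says that only old points matter. Part (b) says that killing at slits
is continuous.

\begin{prop}\label{stable}
Let $B_j,B'_j\in\h_0$ converge to the same regular set $B$, and let
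$F_j,F'_j\subset\R^2$. Then
\[
d_\h\big(K(B_j,F_j),K(B'_j,F'_j)\big)\to0\qquad\mbox{as }j\to\infty
\]
in each of the following two cases.
\begin{itemize}
\item[(a)] For all large $j$, $B_j=B'_j$ and $F_j\cap O_j(B_j)=F'_j\cap O_j(B_j)$.
\item[(b)] There are bounded intervals $I_1,\dots,I_r$ and times
$t_{i,j}\to t_i\in\R$ such that, for all large $j$,
$F_j=\bigcup_{i}I_i\times\{t_{i,j}\}$ and $F'_j=\bigcup_{i}I_i\times\{t_i\}$.
Moreover, $\pi(t_i)\notin\partial I_i$ whenever $\pi\in B$ and $\sigma_\pi<t_i$.
\end{itemize}
\end{prop}

\begin{proof}
We first compare killing times. Suppose that, along a subsequence, $\pi_j\in B_j$ and
$\pi'_j\in B'_j$ converge to the same real valued path $\pi$, with $\pi_j=\pi'_j$ in
case (a). We claim that for all but finitely many real $u>\sigma_\pi$,
\begin{equation}\label{times}
\tanh\tau(\pi_j,u,F_j)-\tanh\tau(\pi'_j,u,F'_j)\to0 .
\end{equation}
In case (a), fix $T>u$. For large $j$ the graph of $\pi_j$ over $[u,T]$ lies in
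$O_j(B_j)$, so the two times are equal or both at least $T$. As $T$ is arbitrary,
\eqref{times} follows. In case (b), take $u\notin\{t_1,\dots,t_r\}$. For each $t_i>u$,
both $\pi_j(t_{i,j})$ and $\pi'_j(t_i)$ tend to $\pi(t_i)\notin\partial I_i$. So both
times tend to $\inf\{t_i:t_i>u,\ \pi(t_i)\in I_i\}$.

Now suppose that the conclusion fails. Then, for some $\gamma>0$ and along a
subsequence, one of the two killed sets contains a path at distance more than $\gamma$
from the other. We shall use (a) and (b) only through \eqref{times}, which is
symmetric, so we may assume that it is the first set. Both sets contain $\D$. Hence we
may take this path to be $\pi_j[s_j,e_j]$, with $\pi_j\in B_j$ and
$e_j=\tau(\pi_j,s_j,F_j)$. Along a further subsequence, $\pi_j\to\pi\in B$,
$s_j\to s$ and $e_j\to e$. These paths stay at distance more than $\gamma$ from $\D$.
So \eqref{cut} shows that $s<e$ and $\pi_j[s_j,e_j]\to\pi[s,e]\notin\D$. By
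regularity, $\pi$ is real valued.

Choose $\pi'_j\in B'_j$ converging to $\pi$, with $\pi'_j=\pi_j$ in case (a). Choose
$u\in(s,e)$ satisfying \eqref{times}, and so close to $s$ that
$d(\pi[u,e],\pi[s,e])<\gamma$. For large $j$ we have $s_j<u<e_j$, and therefore
$\tau(\pi_j,u,F_j)=e_j$. By \eqref{times}, $e'_j:=\tau(\pi'_j,u,F'_j)$ tends to $e$.
The paths $\pi'_j[u,e'_j]$ belong to $K(B'_j,F'_j)$ for large $j$, and converge to
$\pi[u,e]$ by \eqref{cut}. They are thus eventually within distance $\gamma$ of
$\pi_j[s_j,e_j]$, a contradiction.
\end{proof}

\subsection{Step 3 : Convergence of the Killed Nets}

\begin{prop}\label{conv}
$K(A_n,M_n)\to\Net^{b,k}$ in law.
\end{prop}

\begin{proof}
Recall that $A_\infty$ is a.s.\ regular. We first show that, for fixed $j$,
\begin{equation}\label{slitconv}
K(A_n,\Sigma_{n,j})\to K(A_\infty,\Sigma_{\infty,j})\quad\mbox{in law as }n\to\infty .
\end{equation}
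Since $\Sigma_{n,j}$ is independent of $A_n$, we may use for this purpose any slit
systems that are independent of the nets. As $k_n/\eps_n^2\to k$, the selected times
over each cell converge in law to a Poisson process of rate $k$ on $[-j,j]$. We can
therefore choose the systems so that, a.s., the number of selected slits over each
cell is eventually the same as for $n=\infty$, and their times converge. By
\eqref{polar} and independence, a.s.\ no end of a slit of $\Sigma_{\infty,j}$ lies on
a path of $A_\infty$ started before it. So \eqref{slitconv} follows from \eqref{as} and
Proposition~\ref{stable}(b).

We return to the slit systems of Proposition~\ref{coupling}. From any given
subsequence, extract $n_j\uparrow\infty$ so fast that this proposition applies to
$(n_j,j)$, and that for $n=n_j$ the two laws in \eqref{slitconv} are within Prohorov
distance $1/j$. Since $\sum_j j^{-2}<\infty$, the Borel--Cantelli lemma and
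Proposition~\ref{stable}(a) give, almost surely,
\begin{align}
d_\h\big(K(A_{n_j},M_{n_j}),K(A_{n_j},\Sigma_{n_j,j})\big)&\to0,\nonumber\\
d_\h\big(K(A_\infty,\Sigma_{\infty,j}),K(A_\infty,M_\infty)\big)&\to0.\label{contlim}
\end{align}
By the triangle inequality for the Prohorov distance, $K(A_{n_j},M_{n_j})$ converges
in law to $K(A_\infty,M_\infty)=\Net^{b,k}$. The initial subsequence was arbitrary, so
the whole sequence converges.
\end{proof}

The same argument shows that $\Net^{b,k}$ is measurable on the completed probability
space. Indeed, $K(A_\infty,\Sigma_{\infty,j})$ is an almost everywhere continuous
function of the net and the slits, by Proposition~\ref{stable}(b), and it converges
a.s.\ to $\Net^{b,k}$ by \eqref{contlim}.

\subsection{Step 4 : Conclusion}

{\bf Proof of Theorem~\ref{main}.} A rescaled BCK path is either a single killing
point, or a path of $A_n$ stopped at the first point of $M_n$ after its start. Hence
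$\cU_{\beta_n}\cup\D\subset K(A_n,M_n)$, and in particular $\cU_{\beta_n}$ is compact.
Conversely, take $\pi[s,\tau(\pi,s,M_n)]$ with $\pi\in A_n$ real valued, and move its
starting time to the first lattice time strictly after $s$. The result is a rescaled
BCK path, at distance at most $\eps_n$ from the original. Thus
\[
d_\h\big(\cU_{\beta_n}\cup\D,\ K(A_n,M_n)\big)\le\eps_n ,
\]
and item~1 follows from Proposition~\ref{conv}.

For item~2, assume that $k_n\eps_n^{-3}\to\infty$. We must show that
$\sup_{\pi\in\D}d(\pi,\cU_{\beta_n})\to0$ in probability. As $\D$ is compact, it is
enough to treat each $\pi$ in a dense subset of $\D$. We use the one-point paths in
$\R^2$ and the paths $\pi\equiv\pm\infty$ with finite starting and ending times.
Any fixed disc in $\R^2$ contains of order $\eps_n^{-3}$ sites, and hence contains a
killing point with probability tending to one. This settles the one-point paths. Next,
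fix $n$ with $k_n>0$, and lattice times $s\le e$. With positive probability, a given
site at time $s$ starts a BCK path that ends at time $e$. These events are independent
for sites far enough apart. So there are a.s.\ such paths arbitrarily far to the right
and to the left. Being closed, $\cU_{\beta_n}$ contains the paths $\pi\equiv\pm\infty$
with starting time $s$ and ending time $e$. Since lattice times are $\eps_n^2$ apart,
the proof is complete. \hfill$\square$

\section{List of Main Symbols}

\begin{center}
\begin{tabular}{ll}
$\cU_\beta$ & Closure of the rescaled BCK\\
$\D$ & Degenerate paths\\
$\pi[s,e]$ & Piece of $\pi$ between times $s$ and $e$\\
$\tau(\pi,s,M)$ & First time after $s$ at which $\pi$ meets $M$\\
$K(A,M)$ & The set of paths $A$ killed at $M$\\
$A_n$, $A_\infty$ & Rescaled discrete net, Brownian net\\
$M_n$, $M_\infty$ & Discrete and continuum killing points\\
$\xi_n^s(t)$ & Positions at time $t$ of the paths of $A_n$ started before $s$\\
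$O_j(A)$ & Old points, see \eqref{old}\\
$\mathcal T$ & Time length measure\\
$\Sigma_{n,j}$ & Slit system
\end{tabular}
\end{center}

\end{document}
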